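\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Rs}{R^{\mathrm{sec}}}
\newcommand{\Ro}{R^{\mathrm{ord}}}
\newcommand{\RMN}{R^{\mathrm{MN}}}
\newcommand{\RSS}{R^{\mathrm{SS}}}
\newcommand{\bd}{{\bm d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}

\title{The Cost of File Security in Coded Caching\\ With Any Number of Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We compare the optimal memory--rate tradeoffs of secure and ordinary coded
caching for any number $N$ of files and any number $K$ of users, with no
restriction on the codes. For every cache size $M\ge16$, perfect file security
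raises the optimal rate by at most $7+6\min\{K,N/M\}/\sqrt M$ files. The increase
is at most thirteen files if also $M\ge K^2$ or $M\ge N^{2/3}$, and the ratio of
the two optimal rates tends to one whenever $K$, $M$, and $N/M$ grow. Neither
optimum is known throughout this regime, and earlier bounds leave a factor of
about two between them. It follows that the secret-sharing scheme is
asymptotically optimal among secure codes exactly when the Maddah-Ali--Niesen
scheme is asymptotically optimal among ordinary codes. The proof converts an
arbitrary, possibly nonlinear, ordinary code into a secure one. The ordinary code
carries random strings, whose hashes are combined with a short linear key to give
the files. A correction that erases only two blocks of each cache and each
broadcast makes the secrecy perfect and keeps the decoding error-free.
\end{abstract}

\section{Introduction}\label{sec:intro}

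In coded caching, a server fills the caches of $K$ users from a library of $N$
files and later answers all their requests with one broadcast \cite{mn}. The
secure version of the problem forbids a user to learn anything about the files it
did not request \cite{rpkp}. A basic question is how much this requirement adds
to the optimal broadcast rate. Comparing two constructions does not answer it,
because neither optimum is known in general. The secure tradeoff has been found
for three users \cite{flk3}, and the ordinary tradeoff of a large system is known
in general only within a factor of about two \cite{yma2}. A better ordinary code
could exist and have no secure counterpart. We show that this cannot happen. Every
ordinary code can be made perfectly secure at the price of a constant number of
files and a fraction of the rate that vanishes as the caches grow.

\subsection{Related Work}

The scheme of Maddah-Ali and Niesen \cite{mn} achieves the pairs
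\begin{equation}
 (M,R)=\left(\frac{Nt}{K},\frac{K-t}{t+1}\right),\qquad t=0,\ldots,K.
 \label{eq:mn}
\end{equation}
Yu et al.\ \cite{yma1} refined its delivery and proved the result optimal under
uncoded placement. For unrestricted codes, they proved it optimal within a factor
of $2.00884$, and determined the large-library tradeoff for at most five users
\cite{yma2}. Whether coded placement gives a first-order gain when the caches and
the rate are both large remains open.

Ravindrakumar et al.\ \cite{rpkp} introduced file security. Using secret sharing
and multicast keys, they achieved
\begin{equation}
 (M,R)=\left(1+\frac{Nt}{K-t},\frac{K}{t+1}\right),\qquad t=0,\ldots,K-1,
 \label{eq:ss}
\end{equation}
with a multiplicative gap of $16$ for $N\ge K$. Fang, Liu, and Kang found both
endpoints of the secure tradeoff \cite{flkend} and then its entire boundary for
three users \cite{flk3}. In that case, the known secret-sharing constructions are
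optimal for every $N\ge4$. Their result is our starting point: it raises the
question of whether secret sharing stays optimal as $K$ grows. With demand privacy
added, the same authors obtained a gap of $9/2$ \cite{flkjoint}.

The closest earlier results transform particular codes or compare particular
constructions. Meel and Rajan \cite{meel} turn placement delivery arrays into
secure codes, using the uncoded placement and the multicast groups of the array.
Fang et al.\ \cite{lifting} move an already secure code to a multi-access network.
Sengupta et al.\ \cite{stc} protect the Maddah-Ali--Niesen broadcast from an
outside observer at a small cost. Kamath et al.\ \cite{krd} derive demand-private
codes from ordinary codes with more users. Our transformation keeps $N$ and $K$
fixed and uses no structure of the given code.

Several ingredients are borrowed. Hashing a string about which an observer has
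limited information is privacy amplification \cite{maurer,bbcm}, and hashing
several strings separately is treated in \cite{yag}. Masking by a codeword is
coset coding \cite{ow}. Our passage from average to pointwise secrecy is a
soft-covering argument in the spirit of \cite{gcp}. We deliver the key with the
code of \cite{rpkp}, applied to linear combinations as in \cite{wan}.

These tools leave a small positive leakage, whereas the model requires none. The
same difficulty arises in secret sharing \cite{jk}, where a counting argument has
recently given perfect schemes for the spanning sets of almost-entropic matroids
\cite{duality}. Here the leakage must be removed while each file remains
separately decodable. We do this by an explicit correction of marginals.

\subsection{Results}

Let $\Rs(M)$ and $\Ro(M)$ be the optimal secure and ordinary rates at cache size
$M$, all in file units, and put
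\[
 \rho=\min\{K,N/M\}.
\]
When $M$ and $\rho$ are large, both rates are of order $\rho$. We prove that, for
all $N,K\ge2$ and $M\ge16$,
\[
 0\le\Rs(M)-\Ro(M)\le7+\frac{6\rho}{\sqrt M}.
\]
Some additive constant is unavoidable, since $\Ro(N)=0$ and $\Rs(N)\ge1$. Some
lower limit on $M$ is unavoidable too, since no secure code exists for $M<1$
\cite{rpkp}.

Up to this error, every ordinary construction is a secure construction, and every
secure converse is an ordinary converse. Thus determining the secure tradeoff to
first order for large $M$ and $\rho$ is the same problem as closing the
factor-of-two gap in ordinary coded caching there. We do not close that gap, and
we do not determine the exact secure boundary for any $K\ge4$.

\subsection{Proof Ideas}

Take an ordinary code with parameters $(M,R)$ and put $\mu=M/N$. We run it on
random strings $U_1,\ldots,U_N$, called carriers. A user learns about the other
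carriers in two ways. Its cache holds much information, but after symmetrization
this information is spread evenly. The broadcast holds little, but may concentrate
it on a few carriers. For a set $B$ of carriers, the remaining uncertainty is at
least $(1-\mu)|B|-R$ file units.

We treat the two terms separately. Each carrier is hashed to a fraction $1-\mu$ of
its length, which removes the information in the cache. The hashes are then masked
by a random codeword $(\Theta_1,\ldots,\Theta_N)$ of a maximum-distance-separable
code of dimension $L=\lceil R/(1-\mu)\rceil$, which removes the information in the
broadcast. The tuple with entries
\[
 h_n(U_n)+\Theta_n
\]
is almost independent of what any user sees in the ordinary code. The server
chooses the carriers and the codeword so that this tuple is the library.

A user who requests file $n$ still needs $\Theta_n$. This is a linear combination
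of only $L$ key files, so a known secure linear code delivers it cheaply. With
memory $\sqrt M$, the added rate is about $1+L/\sqrt M$.

To remove the residual leakage, we first make the distributions of a user's
observation under different libraries close at every point. We then take several
blocks and correct their joint distribution by inclusion--exclusion. The
correction needs erasures, but each term of it needs them in at most two blocks.
Erasing two random blocks of every cache and broadcast absorbs all the terms, and
an outer code repairs the erasures.

Section~\ref{sec:model} gives the model and the main statements.
Sections~\ref{sec:hide}--\ref{sec:key} develop the three components, and
Section~\ref{sec:code} assembles them. Section~\ref{sec:compare} derives the rate
comparison. The appendix records two facts about \eqref{eq:mn} and \eqref{eq:ss}.

\section{Model and Main Comparison}\label{sec:model}

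We use the model of \cite{rpkp,flk3}, with $N,K\ge2$. Logarithms are binary,
$[n]=\{1,\ldots,n\}$, and a set used as a subscript selects a subtuple. The files
$W_1,\ldots,W_N$ are independent and uniform on a common finite alphabet, with
entropy $F>0$ each. The server has private randomness $S$ independent of them. The
cache $Z_k$ of user $k\in[K]$, and the broadcast $X_\bd$ for each public demand
$\bd\in[N]^K$, are functions of $(W_{[N]},S)$ with finite alphabets
$\mathcal Z_k$ and $\mathcal X_\bd$. Consider the conditions
\begin{align}
 H(W_{d_k}\mid Z_k,X_\bd)&=0,\label{eq:decode}\\
 I(W_{[N]\setminus\{d_k\}};Z_k,X_\bd)&=0.\label{eq:secure}
\end{align}
An \emph{ordinary code} satisfies \eqref{eq:decode} for all $k$ and $\bd$. A
\emph{secure code} satisfies both conditions for all $k$ and $\bd$.

A class of codes achieves $(M,R)$ if, for each $\epsilon>0$, it contains a code
with $\log|\mathcal Z_k|\le(M+\epsilon)F$ and
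$\log|\mathcal X_\bd|\le(R+\epsilon)F$ for all $k$ and $\bd$. The least achievable
rates for the two classes are $\Ro(M)$ and $\Rs(M)$. The function $\Ro$ is
nonincreasing and, by memory sharing, convex. Fixing the value of $S$ makes an
ordinary code deterministic and correct for every library.

Let $\RMN$ and $\RSS$ be the piecewise-linear functions through the points
\eqref{eq:mn} and \eqref{eq:ss}, respectively. For $0<M\le N$, the appendix shows
that
\begin{equation}
 \Ro(M)\le\RMN(M)\le\min\left\{K,\frac{N-M}{M}\right\}.
 \label{eq:upper}
\end{equation}
The cut-set bound \cite{mn} states that, for every integer
$1\le s\le\min\{N,K\}$,
\begin{equation}
 \Ro(M)\ge s-\frac{sM}{\lfloor N/s\rfloor}.
 \label{eq:cutset}
\end{equation}

\subsection{Main Comparison}

\begin{theorem}[Cost of File Security]\label{thm:main}
Let $N,K\ge2$, $M\ge16$, and $\rho=\min\{K,N/M\}$. Then
\[
 \Ro(M)\le\Rs(M)\le\Ro(M)+7+\frac{6\rho}{\sqrt M}.
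\]
In particular, $\Rs(M)\le\Ro(M)+13$ if also $M\ge K^2$ or $M\ge N^{2/3}$.
\end{theorem}

\begin{corollary}[Equivalence of the Two Problems]\label{cor:equiv}
Along every sequence of parameters with $M\to\infty$ and $\rho\to\infty$,
\[
 \frac{\Rs(M)}{\Ro(M)}\to1,
 \qquad
 \frac{\RSS(M)}{\Rs(M)}=(1+o(1))\frac{\RMN(M)}{\Ro(M)}.
\]
Hence \eqref{eq:ss} is asymptotically optimal among secure codes along the
sequence if and only if \eqref{eq:mn} is asymptotically optimal among ordinary
codes.
\end{corollary}

Both statements follow from a transformation that applies at every memory size.

\begin{theorem}[Securing an Arbitrary Code]\label{thm:transform}
Suppose that ordinary codes achieve $(M,R)$ with $0\le M<N$. Put $a=N/(N-M)$ and
$L=\lceil aR\rceil$. For every $\lambda>0$, secure codes achieve
\[
 \left(aM+1+\lambda L,\ aR+1+\frac1\lambda\right).
\]
\end{theorem}

\subsection{Parameters of the Construction}\label{sec:param}

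Until the end of Section~\ref{sec:code}, let $M,R,a,L,\lambda$ be as in
Theorem~\ref{thm:transform}, and put $\mu=M/N$. The case $s=1$ of
\eqref{eq:cutset} gives $R>0$, so $L\ge1$. Fix $0<\epsilon<(1-\mu)/3$, an integer
$\ell\ge5$, and a prime $p\ge\max\{N,2^K,\ell\}$. Set
\[
 f=1-\mu-3\epsilon,\qquad t=\left\lfloor\frac{K\lambda}{1+\lambda}\right\rfloor.
\]
Then $0\le t\le K-1$ and
\begin{equation}
 \frac{t}{K-t}\le\lambda,\qquad \frac{K}{t+1}\le1+\frac1\lambda.
 \label{eq:t}
\end{equation}
Let $G\in\mathbb F_p^{N\times L}$ have rows $(1,\alpha_n,\ldots,\alpha_n^{L-1})$
for distinct $\alpha_1,\ldots,\alpha_N$. Any $j$ rows have rank $\min\{j,L\}$, and
the first column is all ones. A repetition length $J$ will tend to infinity with
all these parameters fixed. Implied constants may depend on everything except $J$.

\section{Hiding the Library Behind an Ordinary Code}\label{sec:hide}

In this section, the files of the ordinary code are the carriers
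$U=(U_1,\ldots,U_N)$. Write $z_k$ and $x_\bd$ for its deterministic placement and
delivery maps. A \emph{view} is one of the $\Gamma=KN^K$ variables
$V=(z_k(U),x_\bd(U))$.

\subsection{Symmetry and Residual Entropy}

\begin{lemma}[Residual Entropy of the Carriers]\label{lem:residual}
There is a deterministic ordinary code, with some file entropy $F_0$, whose caches
and broadcasts have at most $(M+\epsilon)F_0$ and $(R+\epsilon)F_0$ bits, such that
\[
 H(U_B\mid V)\ge\bigl(f(|B|-L)+\epsilon\bigr)F_0
\]
for every view $V$ and every $B\subseteq[N]$ with $|B|>L$.
\end{lemma}

\begin{proof}
Start with a deterministic code of file entropy $F$ that meets the two normalized
size bounds. Fix $k$ and put $c_n=I(U_n;z_k(U)\mid U_{[n-1]})$. The chain rule and
the independence of the carriers give
\[
 \sum_{n=1}^Nc_n\le(M+\epsilon)F,
 \qquad
 I(U_B;z_k(U))\le\sum_{n\in B}c_n.
\]
Run $N$ independent copies, one for each cyclic shift of the file labels. The
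combined code has $F_0=NF$ and the same normalized size bounds. Each index lies in
$|B|$ of the shifts of $B$, so the combined cache holds at most
$|B|(M+\epsilon)F\le(\mu|B|+\epsilon)F_0$ bits about $U_B$. The broadcast adds at
most $(R+\epsilon)F_0$. Since $R\le(1-\mu)L$,
\[
 H(U_B\mid V)\ge\bigl((1-\mu)(|B|-L)-2\epsilon\bigr)F_0.
\]
Now use $1-\mu=f+3\epsilon$ and $|B|-L\ge1$.
\end{proof}

\subsection{Hashing With a Short Key}

From here on, $U$, $z_k$, $x_\bd$, and $V$ refer to $J$ independent copies of this
code. Let $b$ be the largest multiple of $\binom{K-1}{t}$ with $b\log p\le JfF_0$,
and put
\[
 \cG=\mathbb F_p^b,\qquad q=|\cG|,\qquad\text{so that}\quad \log q=JfF_0-O(1).
\]
Let the key $\kappa=(\kappa_1,\ldots,\kappa_L)$ be uniform on $\cG^L$ and
independent of $U$. Given maps $h_n$ from the carrier alphabet to $\cG$, define
\[
 \Theta_n=\sum_{i=1}^LG_{n,i}\kappa_i,\qquad
 Y_n=h_n(U_n)+\Theta_n,\qquad Y=(Y_1,\ldots,Y_N).
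\]

\begin{lemma}[Average Secrecy]\label{lem:hash}
The maps $h_n$ can be chosen so that, as $J\to\infty$,
\begin{equation}
 \sum_V\sum_{y,v}\bigl|\Pr(Y=y,V=v)-q^{-N}\Pr(V=v)\bigr|\longrightarrow0.
 \label{eq:average}
\end{equation}
\end{lemma}

\begin{proof}
Choose all values of all the maps independently and uniformly. Fix a view $V$ and
put $\delta=2^{-J\epsilon F_0/2}$. Call $u$ typical if
\begin{equation}
 \Pr\bigl(U_B=u_B\mid V=V(u)\bigr)\le\delta q^{L-|B|}
 \qquad\text{whenever }|B|>L.
 \label{eq:typical}
\end{equation}
By Lemma~\ref{lem:residual}, the bound $q\le2^{JfF_0}$, and the weak law of large
numbers, $U$ is typical with probability tending to one.

For a value $v$ of the view, let $\pi_v(u)=\Pr(U=u\mid V=v)$ for typical $u$ and
$\pi_v(u)=0$ otherwise. Let $s_v\le1$ be the total mass of $\pi_v$, and put
\[
 Q_v(y)=\sum_u\pi_v(u)\Pr_\kappa\bigl(h(u)+G\kappa=y\bigr),
\]
where $h(u)=(h_n(u_n))_n$.

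Suppose that $u$ and $u'$ agree exactly on the index set $B$, and let $\kappa'$ be
an independent copy of $\kappa$. Outside $B$, the differences
$h_n(u_n)-h_n(u'_n)$ are independent and uniform. On $B$ they vanish, and the
corresponding rows of $G$ have rank $\min\{|B|,L\}$. Therefore
\[
 \Pr_{h,\kappa,\kappa'}\bigl(h(u)+G\kappa=h(u')+G\kappa'\bigr)
 =q^{-N+\max\{|B|-L,0\}}.
\]
Sum this identity with weights $\pi_v(u)\pi_v(u')$. The pairs with $|B|\le L$
contribute at most $q^{-N}s_v^2$. By \eqref{eq:typical}, each set $B$ with $|B|>L$
contributes at most $q^{-N}\delta$. Thus
\[
 \mathbb E_h\sum_y\bigl(Q_v(y)-s_vq^{-N}\bigr)^2
 =\mathbb E_h\sum_yQ_v(y)^2-q^{-N}s_v^2\le q^{-N}2^N\delta.
\]
By the Cauchy--Schwarz inequality, the expected contribution of $V$ to
\eqref{eq:average} is at most $(2^N\delta)^{1/2}+2\Pr(U\text{ is not typical})$.
The number of views is fixed, so the expectation of the whole sum tends to zero.
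Some choice of the maps does at least as well.
\end{proof}

\subsection{From Average to Pointwise Secrecy}

Fix these maps. We next obtain a guarantee for every library and every value of
the view, at the cost of $O(\log J)$ further bits per file.

\begin{lemma}[Pointwise Secrecy]\label{lem:pointwise}
Fix $\eta>0$. For all large $J$, there are an integer $T=O(J)$, maps
$g_n:\mathbb Z_T\to\cG$, and, for each $w\in\cG^N$, a distribution $P_w$ of
$(U,\kappa,\tau)$ with $\tau\in\mathbb Z_T^N$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item On the support of $P_w$,
\begin{equation}
 w_n=h_n(U_n)+g_n(\tau_n)+\Theta_n\qquad\text{for all }n\in[N].
 \label{eq:represent}
\end{equation}
\item For all $w,w'$, every view $V$, every $n$, and all values $v,j$,
\[
 P_w(V=v,\tau_n=j)\le(1+\eta)P_{w'}(V=v,\tau_n=j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $J$ so large that the sum in \eqref{eq:average} is at most $1/2$. We delete
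outcomes from the uniform distribution of $(U,\kappa)$, without renormalizing.
First delete every outcome whose values $y,v$ satisfy
\[
 \Pr(Y=y,V=v)>2q^{-N}\Pr(V=v)
\]
for some view. The mass lost for one view is at most twice the total variation
distance, which is that view's term in \eqref{eq:average}. Next, as long as some
event $\{V=v\}$ has remaining mass strictly between zero and
$\Pr(V=v)/(4\Gamma)$, delete it. Each event is deleted at most once, so this loses
at most $1/4$ in total. The remaining measure $\nu$ is therefore nonzero.

For each $(V,v)$ with $\nu(V=v)>0$, define
\[
 \varphi(y)=q^N\,\frac{\nu(Y=y,V=v)}{\nu(V=v)},\qquad y\in\cG^N.
\]
This function has mean one and takes values in $[0,8\Gamma]$. Adding $c\in\cG$ to
$\kappa_1$ fixes $U$ and adds $(c,\ldots,c)$ to $Y$. Both deletion steps are
invariant under this operation, so
\begin{equation}
 \varphi\bigl(y+(c,\ldots,c)\bigr)=\varphi(y).
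 \label{eq:diagonal}
\end{equation}
For $B\subseteq[N]$, let $\varphi^B$ be the uniform average of $\varphi$ over the
coordinates in $B$. The function $\varphi^{[N]\setminus\{n\}}$ depends only on
$y_n$ and satisfies \eqref{eq:diagonal}. Hence it is identically one.

Choose $0<\theta<1$ with $(1+\theta)^2/(1-\theta)^2\le1+\eta$, and choose all values
$g_n(j)$ independently and uniformly. Let $\mathsf A_n$ be the operator that
replaces $y_n$ by $y_n-g_n(j)$ and averages over $j\in\mathbb Z_T$. For
$n\notin B$, the mean of $\mathsf A_n\varphi^B(y)$ is $\varphi^{B\cup\{n\}}(y)$.
Hoeffding's inequality \cite{hoeffding} gives
\[
 \Pr\left(\bigl|\mathsf A_n\varphi^B(y)-\varphi^{B\cup\{n\}}(y)\bigr|
   >\frac\theta N\right)
 \le2\exp\left(-\frac{2T\theta^2}{(8\Gamma N)^2}\right).
\]
There are $2^{O(J)}$ choices of $(V,v,B,n,y)$. Thus, for some $T=O(J)$, we can fix
maps $g_n$ for which none of these deviations occurs. Each $\mathsf A_n$ is a
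contraction in the maximum norm. Applying the operators one at a time gives, for
every $n$ and $y$,
\begin{equation}
 \Bigl|\Bigl(\prod_{n'\ne n}\mathsf A_{n'}\Bigr)\varphi(y)-1\Bigr|\le\theta.
 \label{eq:flat}
\end{equation}

Give $(u,\kappa,\tau)$ the weight $\nu(u,\kappa)$ if it satisfies
\eqref{eq:represent}, and weight zero otherwise. By \eqref{eq:flat}, the event
$\{V=v,\tau_n=j\}$ has weight $T^{N-1}q^{-N}\nu(V=v)$ times a factor in
$[1-\theta,1+\theta]$. This also holds when $\nu(V=v)=0$. Summing shows that the
total weight is a positive number independent of $w$, times a factor in the same
interval. Normalizing defines $P_w$ and proves both claims.
\end{proof}

\subsection{The Basic Block}\label{sec:block}

Extend $P_w$ by independent uniform pads $\sigma_1,\ldots,\sigma_K\in\mathbb Z_T$.
A \emph{block} is an outcome $\omega=(U,\kappa,\tau,\sigma)$. Its cache and
broadcast parts are
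\[
 O_k=\bigl(z_k(U),\sigma_k\bigr),\qquad
 O_\bd=\bigl(x_\bd(U),\ \tau_{d_1}+\sigma_1,\ldots,\tau_{d_K}+\sigma_K\bigr).
\]
The ordinary decoder is correct for every value of $U$. Hence $(O_k,O_\bd)$
determines $U_{d_k}$ and $\tau_{d_k}$. The pads of the other users hide the
remaining entries of $\tau$, so $(O_k,O_\bd)$ is obtained from $(V,\tau_{d_k})$
through a channel that does not depend on $w$. Lemma~\ref{lem:pointwise} gives
\begin{equation}
 P_w\bigl((O_k,O_\bd)=o\bigr)\le(1+\eta)P_{w'}\bigl((O_k,O_\bd)=o\bigr)
 \label{eq:close}
\end{equation}
for all $w,w',k,\bd,o$.

\section{Exact Marginals by Erasure}\label{sec:exact}

The observations of different users overlap, so their distributions cannot be
adjusted one at a time. The adjustment must also stay on the support of $P_w$,
where \eqref{eq:represent} holds. The next lemma meets both requirements.

Let $\cI$ be a finite set of labels, and let $(O_x)_{x\in\cI}$ be functions on a
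finite outcome space. For a distribution $P$ on that space, write $P^A$ for the
distribution of $O_A$. Given outcomes $\omega_1,\ldots,\omega_\ell$ and a set
$\cE_x\subseteq[\ell]$, the \emph{erased sequence} of $x$ has $i$th entry $\bot$ if
$i\in\cE_x$ and $O_x(\omega_i)$ otherwise. Here $\bot$ is a new symbol.

\begin{lemma}[Two Erasures Suffice]\label{lem:exact}
There is an $\eta>0$, depending only on $|\cI|$ and $\ell$, with the following
property. Let $\cA$ be a nonempty family of subsets of $\cI$ of size at most two,
closed under taking subsets. Let $P_1,\ldots,P_\ell,Q$ be distributions with
\[
 |Q^A(o)-P_i^A(o)|\le\eta P_i^A(o)
 \qquad\text{for all }i\in[\ell],\ A\in\cA,\text{ and }o.
\]
Then there is a joint distribution of outcomes
$\omega_i\in\operatorname{supp}P_i$ and two-element sets $\cE_x\subseteq[\ell]$
such that, for every $A\in\cA$, the erased sequences of the labels in $A$ have the
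same joint distribution as under independent $\omega_i\sim Q$ and independent
uniform two-element sets.
\end{lemma}

\begin{proof}
We build a signed measure with the right marginals and then make it nonnegative.

\emph{One block.} On the support of $P_i$, define
\[
 r_{i,A}(\omega)=\frac{Q^A(O_A(\omega))}{P_i^A(O_A(\omega))},\qquad A\in\cA.
\]
Then $|r_{i,A}-1|\le\eta$ and $r_{i,\emptyset}=1$. Under the measure $r_{i,A}P_i$,
the variable $O_A$ has distribution $Q^A$.

A \emph{marked block} is a pair $(\omega,B)$ with $B\subseteq\cI$. A label $x$ sees
$O_x(\omega)$ if $x\in B$ and sees $\bot$ otherwise. The $A$-marginal of a signed
measure on marked blocks is its image under the map that records what the labels
in $A$ see. For a function $r$, let $[r;B]_i$ be the signed measure with mass
$r(\omega)P_i(\omega)$ at $(\omega,B)$. For $D\subseteq D'$ in $\cA$, put
\[
 H_i(D,D')=
 \begin{cases}
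  [r_{i,D};\cI]_i,&D'=D,\\[1mm]
  \displaystyle\sum_{D\subseteq B\subseteq D'}(-1)^{|D'\setminus B|}\,
   [r_{i,B}-r_{i,D};B]_i,&D'\ne D.
 \end{cases}
\]
For $A\in\cA$ with $D\subseteq A$, these measures have two properties.
\begin{enumerate}[label=(\alph*)]
\item If $D'\not\subseteq A$, the $A$-marginal of $H_i(D,D')$ is zero.
\item The $A$-marginal of $\sum_{D\subseteq D'\subseteq A}H_i(D,D')$ is $Q^A$.
\end{enumerate}
For (a), choose $x\in D'\setminus A$ and pair each $B\not\ni x$ with $B\cup\{x\}$.
In both terms, the labels in $A$ see only $O_{A\cap B}$. The measures $r_{i,B}P_i$
and $r_{i,B\cup\{x\}}P_i$ both give $O_B$ the distribution $Q^B$, so the two terms
cancel. For (b), the terms with $B=D$ in the second case vanish, and the
alternating sum over $B\subseteq D'\subseteq A$ is zero unless $B=A$. The sum in
(b) is therefore
\[
 [r_{i,D};\cI]_i+[r_{i,A}-r_{i,D};A]_i.
\]
Its $A$-marginal is that of $r_{i,A}P_i$, namely $Q^A$.

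\emph{All blocks.} Sum over chains in $\cA$ to define
\[
 \Lambda=\sum_{\emptyset=D_0\subseteq D_1\subseteq\cdots\subseteq D_\ell}
 \ \bigotimes_{i=1}^{\ell}H_i(D_{i-1},D_i).
\]
Fix $A\in\cA$. A chain with $D_\ell\not\subseteq A$ has zero $A$-marginal, by (a)
at the first step that leaves $A$. For the other chains, sum over $D_\ell$, then
over $D_{\ell-1}$, and so on, using (b) each time. The $A$-marginal of $\Lambda$ is
exactly $(Q^A)^{\otimes\ell}$, with no erased entries.

Every chain increases at most twice. Hence, in every term of $\Lambda$, each label
sees $\bot$ in at most two blocks. The constant chain contributes
$P=P_1\otimes\cdots\otimes P_\ell$ with nothing erased. There are at most
$(\ell+1)^{|\cI|}$ chains. For $\eta\le1$, each nonconstant chain expands into at
most four terms, each with density at most $2^\ell\eta$ in absolute value relative
to $P$.

\emph{Positivity.} For each label independently, extend its set of erased blocks
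to a uniformly random two-element set $\cE_x$. Apply this random operation to
$\Lambda$. What $x$ sees afterward depends only on what it saw before and on its
own random choice. Consequently, every $A$-marginal becomes the distribution in the
statement.

At any point $(\omega_1,\ldots,\omega_\ell,(\cE_x)_x)$, the resulting signed
measure has mass at least
\[
 \left(\binom{\ell}{2}^{-|\cI|}-4(\ell+1)^{|\cI|}2^\ell\eta\right)
 P(\omega_1,\ldots,\omega_\ell).
\]
Choose $\eta$ so that the coefficient is nonnegative. The total mass is one, by
the case $A=\emptyset$, and all terms vanish outside the support of $P$. This is
the required distribution.
\end{proof}

The value of $\eta$ does not depend on the size of the outcome space. We can
therefore fix it before letting $J$ grow.

\section{Secure Delivery of the Key}\label{sec:key}

The following is the code of \cite{rpkp}, applied to linear combinations of the
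$L$ key files. We give the proof because we need its guarantees for every fixed
value of the key.

\begin{lemma}[Key Delivery]\label{lem:key}
There are randomized functions $C_k$ and $C_\bd$ of $\kappa\in\cG^L$, of at most
$(1+\lambda L)\log q$ and $(1+1/\lambda)\log q$ bits, respectively, such that for
all $k$ and $\bd$:
\begin{enumerate}[label=(\roman*)]
\item the pair $(C_k,C_\bd)$ determines $\Theta_{d_k}$;
\item its distribution depends on $\kappa$ only through $\Theta_{d_k}$;
\item the distribution of $C_k$ alone, and that of $C_\bd$ alone, do not depend on
$\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split each $\kappa_i$ into $c=\binom{K-1}{t}$ equal packets, and put
$z=\binom{K}{t}-c$. Let $\psi_i$ be a polynomial of degree less than $z+c$ with
packets as coefficients. Its $z$ lowest coefficients are independent and uniform,
and its $c$ highest are the packets of $\kappa_i$. The $c$ highest coefficients of
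$\Psi_n=\sum_iG_{n,i}\psi_i$ then form $\Theta_n$.

Assign distinct points $\beta_A\in\mathbb F_p$ to the $t$-subsets $A$ of $[K]$, and
independent uniform packets $\xi_B$ to the $(t+1)$-subsets $B$. Let $C_k$ consist of
all $\psi_i(\beta_A)$ with $k\in A$ and all $\xi_B$ with $k\in B$. Let $C_\bd$
consist of the packets
\begin{equation}
 \xi_B+\sum_{j\in B}\Psi_{d_j}(\beta_{B\setminus\{j\}}),\qquad |B|=t+1.
 \label{eq:keypacket}
\end{equation}
The two parts contain $Lz+c$ and $\binom{K}{t+1}$ packets. Dividing by $c$ gives
$1+Lt/(K-t)$ and $K/(t+1)$, so \eqref{eq:t} proves the size bounds.

When $k\in B$, user $k$ knows every term of \eqref{eq:keypacket} except
$\Psi_{d_k}(\beta_{B\setminus\{k\}})$. It thus obtains all $z+c$ values of
$\Psi_{d_k}$ and interpolates. This proves (i).

Fix $\kappa$. The $z$ cached values of each $\psi_i$, the cached packets $\xi_B$,
and the packets \eqref{eq:keypacket} with $k\notin B$ are jointly uniform. The
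polynomial $\Psi_{d_k}$ is determined by $\Theta_{d_k}$ and its $z$ cached values.
Hence the packets with $k\in B$ are functions of $C_k$ and $\Theta_{d_k}$. This
proves (ii), and also (iii) for $C_k$. Finally, the packets $\xi_B$ make $C_\bd$
uniform.
\end{proof}

\section{The Secure Code}\label{sec:code}

\subsection{Placement and Delivery}

Let $\cI$ contain one label for each user $k$ and one for each demand $\bd$. Let
$\cA$ consist of the pairs $\{k,\bd\}$ and their subsets. Take $\eta$ from
Lemma~\ref{lem:exact}, and take $J$ large enough for Lemma~\ref{lem:pointwise}.

Each file is an element of $\cG^{\ell-4}$. Encode $W_n$ coordinatewise by an
$[\ell,\ell-4]$ Reed--Solomon code over $\mathbb F_p$ into
$(w^1_n,\ldots,w^\ell_n)\in\cG^\ell$, and put $w^i=(w^i_1,\ldots,w^i_N)$. Apply
Lemma~\ref{lem:exact} to the blocks of Section~\ref{sec:block}, with
$P_i=P_{w^i}$ and with $Q$ equal to $P_w$ at $w=(0,\ldots,0)$. Its hypothesis
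follows from \eqref{eq:close}, used in both directions and summed where needed.
The distribution $Q$ is the same for every library.

Before the demand is known, the server samples the blocks
$\omega_i=(U^i,\kappa^i,\tau^i,\sigma^i)$ and all the sets $\cE_k,\cE_\bd$ from the
resulting distribution. For each $i$, it applies Lemma~\ref{lem:key} to $\kappa^i$
with fresh randomness, obtaining $C^i_k$ and $C^i_\bd$. The caches and broadcasts
are
\begin{align*}
 Z_k&=\Bigl(\cE_k,\ \bigl(O_k(\omega_i),C^i_k\bigr)_{i\notin\cE_k}\Bigr),\\
 X_\bd&=\Bigl(\cE_\bd,\ \bigl(O_\bd(\omega_i),C^i_\bd\bigr)_{i\notin\cE_\bd}\Bigr).
\end{align*}
To make the server's randomness independent of the files, let $S$ contain one
independent run of this sampling for each possible library.

\subsection{Decoding and Security}

\begin{proof}[Proof of Theorem~\ref{thm:transform}]
Fix $k$ and $\bd$. Call block $i$ complete if $i\notin\cE_k\cup\cE_\bd$. In a
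complete block, the user recovers $U^i_{d_k}$, $\tau^i_{d_k}$, and
$\Theta^i_{d_k}$. Since $\omega_i$ lies in the support of $P_{w^i}$,
equation~\eqref{eq:represent} gives $w^i_{d_k}$. At least $\ell-4$ blocks are
complete, so the Reed--Solomon code recovers $W_{d_k}$ without error.

For security, fix the library. Let $\mathcal O$ be the pair of erased sequences of
the labels $k$ and $\bd$. It is equivalent to $(Z_k,X_\bd)$ with the key parts
removed. By Lemma~\ref{lem:exact}, its distribution does not depend on the
library.

Condition on all blocks and all erasure sets. The key parts of different blocks are
then independent. In an incomplete block, the user sees at most one of $C^i_k$ and
$C^i_\bd$, which has a fixed distribution by Lemma~\ref{lem:key}(iii). In a
complete block, the distribution of $(C^i_k,C^i_\bd)$ depends only on
\[
 \Theta^i_{d_k}=w^i_{d_k}-h_{d_k}(U^i_{d_k})-g_{d_k}(\tau^i_{d_k}),
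\]
which is a function of $\mathcal O$ and $W_{d_k}$. Thus the distribution of
$(Z_k,X_\bd)$ given the library depends only on $W_{d_k}$. The files are
independent, so \eqref{eq:secure} holds exactly.

It remains to count bits. The file entropy is $(\ell-4)\log q$, and
\begin{align*}
 \log|\mathcal Z_k|
 &\le\ell\bigl(J(M+\epsilon)F_0+(1+\lambda L)\log q+\log T\bigr)+2\log\ell,\\
 \log|\mathcal X_\bd|
 &\le\ell\bigl(J(R+\epsilon)F_0+(1+1/\lambda)\log q+K\log T\bigr)+2\log\ell.
\end{align*}
Since $\log q=JfF_0-O(1)$ and $T=O(J)$, letting $J\to\infty$ shows that secure
codes achieve
\[
 \frac{\ell}{\ell-4}
 \left(\frac{M+\epsilon}{f}+1+\lambda L,\
       \frac{R+\epsilon}{f}+1+\frac1\lambda\right).
\]
Let $\ell\to\infty$ and $\epsilon\to0$. Then $1/f\to a$, and the achievable region
is closed.
\end{proof}

The same argument with $A=\{\bd\}$ shows that each broadcast alone is independent
of the library. The code therefore also has secure delivery in the sense of
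\cite{stc}.

\section{The Rate Comparison}\label{sec:compare}

Theorem~\ref{thm:transform} increases the memory as well as the rate. To compare
the two tradeoffs at the same memory $M$, we apply it at a slightly smaller memory.
In this section, $M$ is the memory in Theorem~\ref{thm:main} and
$\rho=\min\{K,N/M\}$.

\subsection{The Cost of a Memory Shift}

\begin{lemma}[Memory Shift]\label{lem:shift}
Let $r$ be convex on $(0,N]$, with $0\le r(x)\le\min\{K,(N-x)/x\}$. Suppose that
$16\le M\le N/4$ and $0\le\Delta\le\sqrt M$. Put
\[
 M_1=M-\Delta,\qquad M_0=\frac{NM_1}{N+M_1},\qquad a=\frac{N}{N-M_0}.
\]
Then $aM_0=M_1$ and
\[
 a\,r(M_0)\le\frac{4\rho}{3}+1,\qquad
 a\,r(M_0)\le r(M)+5+\frac{4\rho\Delta}{M}.
\]
\end{lemma}

\begin{proof}
We have $a=1+M_1/N$, so $aM_0=M_1$. Also $r(M_0)\le\min\{K,N/M_1\}$, which gives
\begin{equation}
 a\,r(M_0)\le r(M_0)+1.
 \label{eq:plusone}
\end{equation}
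Since $M_1\ge3M/4$, we have $r(M_0)\le4\rho/3$. This proves the first bound. Next,
\[
 0\le M-M_0\le\Delta+\frac{M^2}{N}\le\frac M2.
\]
Convexity on $[M/2,M]$, together with $r(M/2)\le2\rho$ and $r(M)\ge0$, gives
\[
 r(M_0)-r(M)\le\frac{M-M_0}{M/2}\,2\rho
 \le\frac{4\rho\Delta}{M}+\frac{4\rho M}{N}
 \le\frac{4\rho\Delta}{M}+4.
\]
Combine this with \eqref{eq:plusone}.
\end{proof}

\subsection{Completion of the Comparison}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every secure code is an ordinary code, which proves the lower bound.

Suppose first that $M>N/4$. Take $\lambda=(M-1)/N$ and
$t=\lfloor K\lambda/(1+\lambda)\rfloor$. By \eqref{eq:t}, the point \eqref{eq:ss}
has memory at most $M$, and hence
\[
 \Rs(M)\le1+\frac{N}{M-1}\le1+\frac{64}{15}<7.
\]

Now let $M\le N/4$. Apply Lemma~\ref{lem:shift} with $r=\Ro$ and $\Delta=\sqrt M$;
its hypotheses hold by \eqref{eq:upper}. Apply Theorem~\ref{thm:transform} to the
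pair $(M_0,\Ro(M_0))$. The key length satisfies $L\le4\rho/3+2$. With
$\lambda=(\sqrt M-1)/L$, the secure memory is $M_1+1+\lambda L=M$, and
\[
 \frac1\lambda\le\frac{4L}{3\sqrt M}\le\frac{2\rho}{\sqrt M}+1.
\]
Therefore
\[
 \Rs(M)\le a\Ro(M_0)+1+\frac1\lambda\le\Ro(M)+7+\frac{6\rho}{\sqrt M}.
\]
Finally, each of $M\ge K^2$ and $M\ge N^{2/3}$ implies $\rho\le\sqrt M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
We may assume $M\ge16$ and $\rho\ge8$, so that $M\le N/8$. Take
$s=\lfloor\rho/4\rfloor\ge\rho/8$ in \eqref{eq:cutset}. Then
$\lfloor N/s\rfloor\ge2M$, so $\Ro(M)\ge s/2\ge\rho/16$. Theorem~\ref{thm:main}
gives
\[
 1\le\frac{\Rs(M)}{\Ro(M)}\le1+\frac{112}{\rho}+\frac{96}{\sqrt M}.
\]
Next apply Lemma~\ref{lem:shift} with $r=\RMN$ and $\Delta=1$. By
\eqref{eq:projective}, $\RSS(M)=a\RMN(M_0)$. Since $a\ge1$ and $M_0\le M$,
\[
 \RMN(M)\le\RSS(M)\le\RMN(M)+5+\frac{4\rho}{M}.
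\]
As $\RMN(M)\ge\rho/16$, the ratio $\RSS(M)/\RMN(M)$ also tends to one. The two
limits prove the corollary.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For any numbers of files and users and any cache size $M\ge16$, perfect file
security adds at most $7+6\min\{K,N/M\}/\sqrt M$ files to the optimal rate of coded
caching. The bound compares the two optima over all codes without identifying
either. It rests on a transformation that hashes away the information in a cache,
masks the information in the broadcast with a short linear key, and removes the
remaining leakage through a bounded number of erasures. The exact secure boundary
beyond three users remains open. When the caches and the rate are large, finding it
to first order is equivalent to finding the ordinary tradeoff to first order.

\appendices
\section{The Two Known Polygons}

The points \eqref{eq:mn} lie on the convex decreasing curve
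$R+1=(K+1)/(1+KM/N)$. Thus $\RMN$ is convex, decreasing, and at most $K$. For
$1\le t\le K$, the points with indices $t-1$ and $t$ both satisfy
\[
 t(t+1)(R+1)+K(K+1)\frac MN=2t(K+1).
\]
On the segment between them, the inequality of arithmetic and geometric means gives
\[
 (R+1)\frac MN\le\frac{t(K+1)}{(t+1)K}\le1.
\]
This proves \eqref{eq:upper}.

The map
\[
 (M,R)\longmapsto\left(1+\frac{NM}{N-M},\ \frac{NR}{N-M}\right)
\]
sends point $t$ of \eqref{eq:mn} to point $t$ of \eqref{eq:ss}, for $t\le K-1$. It
is projective, with positive denominator for $M<N$, so it sends segments to
segments. Hence, for $0\le M_0\le N(K-1)/K$ and $a=N/(N-M_0)$,
\begin{equation}
 \RSS(1+aM_0)=a\RMN(M_0).
 \label{eq:projective}
\end{equation}

\end{document}
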